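\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Var{\textup{Var}}
\def\Cov{\textup{Cov}}
\def\one{\mathbf{1}}

\begin{document}
\title{A short proof of the central limit theorem for the branch lengths\\ in the genealogy of a birth and death process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a uniform sample of size $n$ from a critical birth and death process at time $T$. Schweinsberg and Shuai \cite{SS} proved that if $n/T\to0$, then the total lengths of the branches with $1,\dots,K$ sampled descendants, divided by the population size, are asymptotically independent and Gaussian. We give a short proof of this theorem. It is based on an exact formula, valid for all $n$ and $T$, which expresses the branch lengths through $n$ i.i.d.\ random variables placed on a circle. No approximation of the coalescence times is needed. The same formula gives their two theorems for supercritical processes, including the explicit covariance matrix.
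\end{abstract}

\section{Introduction}

The genetic variation in a sample is shaped by the tree of ancestral lines that joins the sampled individuals. For populations of constant size, the standard model for this tree is Kingman's coalescent \cite{Kingman}. Here the population is a birth and death process with a single founder, in which individuals reproduce at rate $\lambda>0$ and die at rate $\mu$, and $r=\lambda-\mu\ge0$. Let $N_t$ be the number of individuals alive at time $t$. We condition on $N_T\ge n$ and draw $n$ of the individuals alive at time $T$, uniformly and without replacement.

For $1\le k<n$, let $L^k_{n,T}$ be the combined length of those branches of the sample tree that have exactly $k$ sampled descendants. When mutations fall on the branches at rate $\nu$, the number carried by exactly $k$ members of the sample is Poisson with mean $\nu L^k_{n,T}$, given the tree. Thus these lengths govern the site frequency spectrum.

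The law of the sample tree was found by Harris, Johnston, and Roberts \cite{HJR} and by Lambert \cite{L18}. Starting from Lambert's description, Schweinsberg and Shuai \cite{SS} established the three theorems stated below. Our purpose is to give simpler proofs. Apart from textbook probability, we use only the classical description of the genealogy of the whole population, which is stated in Section \ref{sec:cppintro}.

\subsection{The critical case}

The main theorem is the following, in which $\Rightarrow$ stands for convergence in distribution.

\begin{theorem}[{\cite[Theorem 1.1]{SS}}]\label{thm:main}
Suppose $\lambda=\mu=1$ and $n/T_n\to0$. For every positive integer $K$, as $n\to\infty$,
$$
\sqrt{\frac{n}{\log n}}\left\{\frac{L^k_{n,T_n}}{N_{T_n}}-\frac1k\right\}_{k=1}^K\Rightarrow N(0,I_{K\times K}).
$$
\end{theorem}

\begin{remark}
Our argument also works under the weaker hypothesis $T_n/\sqrt{n\log n}\to\infty$. The changes are given in Remark \ref{rem:weak}.
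\end{remark}

The corresponding result for Kingman's coalescent is due to Janson and Kersting \cite{JK} for $K=1$ and to Dahmer and Kersting \cite{DK} for general $K$.

The proof in \cite{SS} approximates the coalescence times twice, first for large $T$ and then for large $n$, and controls both approximations by maximal couplings. It also needs estimates for the population size and for two boundary branches. These error bounds make up most of the work. We avoid them by means of an identity. Give the individuals independent uniform marks, sample those with the $n$ smallest marks, and let $Y$ be the largest mark in the sample. Then $N_TY$ is close to $n$, by a fact about order statistics. We will see that
$$
YL^k_{n,T}=\sum_{i\in\Z/n\Z}\Big(U_i\wedge U_{i+k}-\max_{i<j<i+k}U_j\Big)^+,
$$
where an empty maximum is $0$ and the $U_i$ are \emph{exactly} i.i.d., with density proportional to $(1+u)^{-2}$ on $(0,T)$. What remains is a central limit theorem for this one sum.

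Several ingredients come from earlier work. Our $Y$ has the law of the random sampling probability in \cite[Theorem 2]{L18}. Lemma \ref{lem:iid} is a reformulation of that theorem, and its proof follows Lambert in summing over the numbers of unsampled individuals. Harris, Johnston, and Roberts \cite[Section 2.3]{HJR} constructed the $T\to\infty$ limit of the sample tree by dividing i.i.d.\ variables with density $(1+u)^{-2}$ by their maximum, and Lemma \ref{lem:iid} is a finite-time version of their construction. The summands above appear in \cite{SS}, as does the plan of truncating them (an idea from \cite{JK}), computing two moments, and using the finite range of dependence. What we add is the realization of $Y$ as an order statistic and the arrangement on a circle, which together remove the approximations.

\subsection{The supercritical case}

Now let the rates depend on $n$, with $r_n=\lambda_n-\mu_n>0$. Durrett \cite{Durrett} showed that, for fixed $n$, fixed rates, and $2\le k<n$, the mean of $L^k_{n,T}$ tends to $n/(rk(k-1))$ as $T\to\infty$. The next two theorems refine this. Their original proofs rely on error bounds from \cite{JSSC}, which we will not need.

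\begin{theorem}[{\cite[Theorem 1.3]{SS}}]\label{thm:lln}
If $ne^{-r_nT_n}\to0$, then for each $k\ge2$, the ratio $r_nL^k_{n,T_n}/n$ converges in probability to $1/(k(k-1))$.
\end{theorem}

For $2\le\ell\le k$, write $d=k-\ell$ and
$$
\zeta_k=\sum_{j=k-1}^\infty\frac1{j^2},\qquad
c_{k,\ell}=\frac{2}{(k-1)(\ell-1)(k+\ell-1)}-\frac{k+\ell+1}{k(k-1)\ell(\ell-1)}.
$$

\begin{theorem}[{\cite[Theorem 1.4]{SS}}]\label{thm:clt}
If $n^{3/2}(\log n)e^{-r_nT_n}\to0$, then for every $K\ge2$,
$$
\frac1{\sqrt n}\left\{r_nL^k_{n,T_n}-\frac{n}{k(k-1)}\right\}_{k=2}^K\Rightarrow N(0,V),
$$
where $V$ is the symmetric matrix given for $\ell\le k$ by
\begin{equation}\label{eq:V}
V_{k,\ell}=\begin{cases}
c_{k,k}-\frac2{k-1}+2\zeta_k&\text{if }d=0,\\[3pt]
\frac{2k-1}{(k-1)^2}-2\zeta_k&\text{if }d=1,\\[3pt]
-\frac{(2k-1)^2}{2k(k-1)(2k-3)}+\zeta_k&\text{if }d=2,\\[3pt]
c_{k,\ell}+\frac1{d(\ell-1)}-\frac1{(d-2)\ell}+\frac{2}{d(d-1)(d-2)}\sum_{j=\ell}^{k-2}\frac1j&\text{if }d\ge3.
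\end{cases}
\end{equation}
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:cpp} derives the exact formula for the branch lengths, and Section \ref{sec:crit} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:super} is needed only for Theorems \ref{thm:lln} and \ref{thm:clt}.

\section{Coalescent point process}\label{sec:cpp}

\subsection{The genealogy of the whole population}\label{sec:cppintro}

For $u\ge0$, let
$$
F(u)=\frac u{1+u},\qquad f(u)=F'(u)=\frac1{(1+u)^2}=(1-F(u))^2.
$$
Let $\phi(t)=\lambda(e^{rt}-1)/r$ if $r>0$ and $\phi(t)=\lambda t$ if $r=0$. In both cases $\phi'=\lambda+r\phi$. Put $\tau=\phi(T)$.

The coalescent point process, which goes back to Popovic \cite{Popovic}, describes the population at time $T$ as follows; see \cite[Theorem 3]{LS}, or Theorem 1 and equation (4) of \cite{L18}.

\begin{quote}
Conditional on $N_T\ge1$, the individuals can be numbered $0,\dots,N_T-1$ so that their genealogy has the following law. Take $Z_1,Z_2,\dots$ i.i.d.\ with distribution function $F$. Then $N_T=\min\{i:Z_i>\tau\}$, and the ancestral lines of individuals $i<j$ merge at time $T-\phi^{-1}(\max\{Z_{i+1},\dots,Z_j\})$.
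\end{quote}
In particular, $\P(N_T\ge n\mid N_T\ge1)=F(\tau)^{n-1}$.

\subsection{Sampling from the coalescent point process}

Attach independent marks, uniform on $(0,1)$, to the individuals alive at time $T$. On $\{N_T\ge n\}$, the individuals with the $n$ smallest marks form a uniform sample. Let $Y$ be the $n$th smallest mark. Given $N_T=m$, the law of $Y$ is Beta$(n,m+1-n)$, so $(m+1)Y$ has mean $n$ and variance $n(m+1-n)/(m+2)\le n$. Since $Y\le1$, it follows that
\begin{equation}\label{eq:NY}
\E|N_TY-n|\le\sqrt n+1.
\end{equation}

Renumber the sampled individuals $0,\dots,n-1$, keeping their order. For $1\le j\le n-1$, let $T-H_j$ be the time at which the lines of sampled individuals $j-1$ and $j$ merge, and set $H_0=T$. Define $U_j^*=Y\phi(H_j)$. From now on, indices are read in $\Z_n=\Z/n\Z$. Choose $\Theta$ uniformly from $\Z_n$, independently of everything else, and let $U_i=U^*_{i+\Theta}$. Note that
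\begin{equation}\label{eq:max}
\max_iU_i=U_0^*=Y\tau.
\end{equation}

\begin{lemma}\label{lem:iid}
The random variables $U_0,\dots,U_{n-1}$ are i.i.d.\ with density $f/F(\tau)$ on $(0,\tau)$.
\end{lemma}

\begin{proof}
Condition at first only on $N_T\ge1$, and fix $z_1,\dots,z_{n-1}\in(0,\tau]$. Consider the event that $N_T\ge n$, $Y\in dy$, and $\phi(H_j)\le z_j$ for $1\le j\le n-1$. We split it according to the numbers $g_0,\dots,g_n\ge0$ of unsampled individuals before, between, and after the sampled ones. For given $g_0,\dots,g_n$, its probability is
$$
ny^{n-1}(1-y)^{g_0+\dots+g_n}\,dy\ \cdot\ F(\tau)^{g_0+g_n}(1-F(\tau))\prod_{j=1}^{n-1}F(z_j)^{g_j+1},
$$
where the first factor comes from the marks and the second from the $Z_i$. Now sum over $g_0,\dots,g_n$, using
$$
\sum_{g=0}^\infty\big((1-y)F(z)\big)^g=\frac{1+z}{1+yz},\qquad yF(z)\,\frac{1+z}{1+yz}=F(yz).
$$
The result is $n(1+\tau)f(y\tau)\prod_{j=1}^{n-1}F(yz_j)\,dy$. To condition on $N_T\ge n$, divide by $F(\tau)^{n-1}$. Since $1+\tau=\tau/F(\tau)$, the substitution $u_0=y\tau$, $u_j=yz_j$ shows that $(U^*_0,\dots,U^*_{n-1})$ has density
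$$
nF(\tau)^{-n}\prod_{j=0}^{n-1}f(u_j)\qquad\text{on }\{u\in(0,\tau)^n:u_0=\max\nolimits_ju_j\}.
$$
Almost every point of $(0,\tau)^n$ has exactly one cyclic shift in this set. Averaging over the $n$ shifts therefore gives the density $F(\tau)^{-n}\prod_jf(u_j)$ on all of $(0,\tau)^n$.
\end{proof}

Let $\P_0$ be the law under which the $U_i$ are i.i.d.\ with distribution function $F$, and let $\E_0$ be the corresponding expectation. By Lemma \ref{lem:iid}, the true law of $(U_i)$ is $\P_0$ conditioned on an event of probability $F(\tau)^n\ge1-n/\tau$. Hence
\begin{equation}\label{eq:tv}
\text{the true law of $(U_i)$ is within $n/\tau$ of $\P_0$ in total variation.}
\end{equation}

\subsection{Recovering the branch lengths}

For $u>0$ and $1\le k<n$, define
$$
A_i^k(u)=\{U_i>u,\ U_{i+k}>u,\ \text{and }U_j\le u\text{ for }i<j<i+k\},\qquad C_k(u)=\sum_{i\in\Z_n}\one_{A_i^k(u)}.
$$

\begin{proposition}\label{prop:exact}
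For $1\le k<n$, we have
$$
L^k_{n,T}=\int_0^\infty\frac{C_k(u)}{\lambda Y+ru}\,du.
$$
\end{proposition}

\begin{proof}
Let $0<t<T$, and group the sampled individuals into families according to their ancestor at time $T-t$. The families are obtained by cutting the list $0,\dots,n-1$ just before each $j$ with $H_j>t$, that is, with $U_j^*>Y\phi(t)$. There is always a cut before $0$, so closing the list into a circle does not alter the families. A family of size $k$ then corresponds to two successive cuts at distance $k$, and the number of such pairs of cuts is unaffected by the rotation $\Theta$. Therefore
$$
L^k_{n,T}=\int_0^TC_k(Y\phi(t))\,dt.
$$
Substitute $u=Y\phi(t)$, so that $du=(\lambda Y+ru)\,dt$. By \eqref{eq:max}, $C_k(u)=0$ for $u\ge Y\tau$.
\end{proof}

\section{Critical case}\label{sec:crit}

Here $\lambda=1$, $r=0$, and $\tau=T$, so Proposition \ref{prop:exact} reads
\begin{equation}\label{eq:S}
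YL^k_{n,T}=S^k_n,\qquad\text{where }S_n^k=\int_0^\infty C_k(u)\,du.
\end{equation}
This is the identity displayed in the introduction. Its summands have infinite variance under $\P_0$, so we truncate them and work with
$$
\xi_i^k=\int_0^{\sqrt n}\one_{A_i^k(u)}\,du.
$$
We assume $n>2K$ and $1\le k,\ell\le K$. Variances and covariances of the $\xi_i^k$ are taken under $\P_0$.

\subsection{Moment computations}

\begin{lemma}\label{lem:moments}
The following hold.
\begin{enumerate}
\item[\textup{(a)}] $\E_0\big|S_n^k-n/k-\sum_{i\in\Z_n}(\xi_i^k-\E_0\xi_i^k)\big|\le2\sqrt n$.
\item[\textup{(b)}] $\Var(\xi_i^k)\sim\log n$ as $n\to\infty$.
\item[\textup{(c)}] $|\Cov(\xi_i^k,\xi_j^\ell)|\le2$ whenever $(i,k)\ne(j,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\P_0(A_i^k(u))=F(u)^{k-1}f(u)$. The integral of this function over $(0,\infty)$ is $1/k$, and its integral over $(\sqrt n,\infty)$ is at most $1/\sqrt n$. Thus $0\le\E_0\xi_i^k\le1$ and $\E_0S_n^k=n/k$, and the nonnegative variable $S_n^k-\sum_i\xi_i^k$ has mean at most $\sqrt n$. Centering this variable gives (a).

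For $u<v$, we have $\P_0(A_i^k(u)\cap A_i^k(v))=F(u)^{k-1}f(v)$. Because $\int_0^vF(u)^{k-1}\,du\sim v$ as $v\to\infty$,
$$
\E_0[(\xi_i^k)^2]=2\int_0^{\sqrt n}\frac1{(1+v)^2}\int_0^vF(u)^{k-1}\,du\,dv\sim2\log\sqrt n,
$$
which gives (b).

For (c), use $0\le\xi_i^k\le U_i\wedge U_{i+k}$. The conditional mean of $U_0\wedge U_1$ given $U_0$ is $\log(1+U_0)$, which is a standard exponential variable. The pairs $\{i,i+k\}$ and $\{j,j+\ell\}$ share at most one index. Hence $\E_0[\xi_i^k\xi_j^\ell]$ is at most $1$ if they are disjoint, and otherwise, by conditioning on the shared variable, it is at most $\E_0[\log^2(1+U_0)]=2$.
\end{proof}

\subsection{Central limit theorem for sums around the circle}

The next lemma is a form of the standard central limit theorem for $m$-dependent variables \cite{HR}. We include its proof, which is Bernstein's blocking argument.

\begin{lemma}\label{lem:clt}
Fix $K$. For each $n$, let $(U_i)_{i\in\Z_n}$ be any i.i.d.\ variables, and let $X_i=h_n(U_i,\dots,U_{i+K})$ have mean zero, where $h_n$ is measurable. Suppose
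$$
\E[X_0^2]=O(1),\qquad\E|X_0|^3=o(\sqrt n),\qquad\sum_{j=-K}^K\E[X_0X_j]\to\sigma^2.
$$
Then $n^{-1/2}\sum_{i\in\Z_n}X_i\Rightarrow N(0,\sigma^2)$.
\end{lemma}

\begin{proof}
Since $X_i$ and $X_j$ are independent when their distance on the circle exceeds $K$, we have $\Var(\sum_iX_i)/n\to\sigma^2$. This settles the case $\sigma=0$, so assume $\sigma>0$. Choose integers $b=b_n\to\infty$ with $b=o(n)$ and $b^2\E|X_0|^3=o(\sqrt n)$, and put $m=\lfloor n/b\rfloor$. The sums
$$
B_j=\sum_{i=jb}^{(j+1)b-K-1}X_i,\qquad0\le j<m,
$$
are i.i.d. They omit at most $Km+b=o(n)$ of the $X_i$, and the sum of the omitted terms has variance at most $(2K+1)(Km+b)\E[X_0^2]=o(n)$. So this sum is negligible, and $\Var(\sum_jB_j)/n\to\sigma^2$. Finally, $\sum_j\E|B_j|^3\le mb^3\E|X_0|^3=o(n^{3/2})$, and Lyapunov's theorem applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Fix $x_1,\dots,x_K\in\mathbb R$. Under $\P_0$, let
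$$
X_i=\frac1{\sqrt{\log n}}\sum_{k=1}^Kx_k(\xi_i^k-\E_0\xi_i^k).
$$
By parts (b) and (c) of Lemma \ref{lem:moments}, $\E_0[X_0^2]\to\sum_kx_k^2$ and $\E_0[X_0X_j]\to0$ for $0<|j|\le K$. Since $0\le\xi_i^k\le\sqrt n$, we also have $\E_0|X_0|^3=O(\sqrt{n/\log n})\,\E_0[X_0^2]=o(\sqrt n)$. Thus Lemma \ref{lem:clt} applies with $\sigma^2=\sum_kx_k^2$. Lemma \ref{lem:moments}(a) and the Cram\'er--Wold theorem now give
\begin{equation}\label{eq:SCLT}
\left\{\frac{S_n^k-n/k}{\sqrt{n\log n}}\right\}_{k=1}^K\Rightarrow N(0,I_{K\times K})
\end{equation}
under $\P_0$. Because $n/T_n\to0$, \eqref{eq:tv} shows that \eqref{eq:SCLT} also holds under the true law. By \eqref{eq:S},
$$
\sqrt{\frac n{\log n}}\left(\frac{L^k_{n,T_n}}{N_{T_n}}-\frac1k\right)=\frac n{N_{T_n}Y}\left(\frac{S_n^k-n/k}{\sqrt{n\log n}}-\frac{N_{T_n}Y-n}{k\sqrt{n\log n}}\right).
$$
By \eqref{eq:NY}, the factor $n/(N_{T_n}Y)$ tends to $1$ and the last fraction tends to $0$, both in probability. Slutsky's theorem finishes the proof.
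\end{proof}

\begin{remark}\label{rem:weak}
The hypothesis $n/T_n\to0$ was used only to pass to $\P_0$. Suppose instead that $T=T_n$ satisfies $T/\sqrt{n\log n}\to\infty$, and work directly with the true distribution function $G=F/F(T)$ of the $U_i$. On $[0,T]$,
$$
1-G(u)=\frac{1-u/T}{1+u}\le1-F(u),\qquad0\le G'(u)-(1-G(u))^2\le\frac2{T(1+u)}.
$$
By the first relation, the $U_i$ are stochastically smaller than under $\P_0$, so the truncation bound and part (c) of Lemma \ref{lem:moments} still hold. So does part (b), because $F\le G\le1$ and $(1-G(v))^2/f(v)\to1$ uniformly for $v\le\sqrt n$. By the second relation, $\E S_n^k=n\int_0^TG^{k-1}(1-G)^2\,du$ differs from $n/k=n\int_0^TG^{k-1}G'\,du$ by at most $2n\log(1+T)/T=o(\sqrt{n\log n})$. Hence the left side in part (a) is $o(\sqrt{n\log n})$, and the rest of the proof is unchanged.
\end{remark}

\section{Supercritical case}\label{sec:super}

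Let $2\le k,\ell\le K$ and $n>2K$. Put $\varepsilon_n=n/(e^{r_nT_n}-1)$, which tends to $0$ under the hypothesis of either theorem. Since $\lambda_n\ge r_n$, we have $n/\tau\le\varepsilon_n$. With $M=\max_iU_i$, Proposition \ref{prop:exact} and \eqref{eq:max} give
\begin{equation}\label{eq:R}
r_nL^k_{n,T_n}=R_n^k,\qquad\text{where }R_n^k=\int_0^\infty\frac{C_k(u)}{u+\varepsilon_nM/n}\,du.
\end{equation}
As $R_n^k$ is a function of $(U_i)$, by \eqref{eq:tv} it suffices to find its limiting behavior under $\P_0$. We work under $\P_0$ throughout this section.

\subsection{Approximating the branch lengths}

Define
$$
\eta_i^k=\int_0^\infty\one_{A_i^k(u)}\,\frac{du}u.
$$
On $A_i^k(u)$ we have $U_{i+1}\le u<U_i$. Thus $\eta_i^k\le|\log U_i|+|\log U_{i+1}|$, and all moments of $\eta_i^k$ are finite.

\begin{lemma}\label{lem:approx}
As $n\to\infty$, the variables $(\sum_{i\in\Z_n}\eta_i^k-R_n^k)/(n\varepsilon_n\log(1/\varepsilon_n))$ are tight.
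\end{lemma}

\begin{proof}
Fix $a>0$ and put $\delta=a\varepsilon_n$. Outside the event $\{M>an\}$, which has probability at most $1/a$,
$$
0\le\sum_{i\in\Z_n}\eta_i^k-R_n^k\le\int_0^\infty\frac{\delta\,C_k(u)}{u(u+\delta)}\,du.
$$
Since $k\ge2$, we have $\E_0C_k(u)\le nu/(1+u)$. So for large $n$, the mean of the right side is at most
$$
n\delta\int_0^\infty\frac{du}{(1+u)(u+\delta)}=\frac{n\delta\log(1/\delta)}{1-\delta}\sim an\varepsilon_n\log(1/\varepsilon_n).
$$
Apply Markov's inequality, and then let $a\to\infty$.
\end{proof}

\subsection{Moment computations}

The case analysis below is that of \cite{SS}. Adding the nested cases before integrating shortens the calculation.

\begin{lemma}\label{lem:cov}
We have $\E_0\eta_i^k=1/(k(k-1))$ and $\sum_{j=-K}^K\Cov(\eta_0^k,\eta_j^\ell)=V_{k,\ell}$, with $V$ as in \eqref{eq:V}.
\end{lemma}

\begin{proof}
The variables $F(U_i)$ are uniform on $(0,1)$, and the substitution $s=F(u)$ turns $du/u$ into $ds/(s(1-s))$. Hence $\E_0\eta_i^k=\int_0^1s^{k-2}(1-s)\,ds=1/(k(k-1))$. By symmetry, we may assume $d=k-\ell\ge0$. We have
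$$
\E_0[\eta_0^k\eta_j^\ell]=\int_0^1\!\!\int_0^1\frac{p_j(s,t)}{s(1-s)t(1-t)}\,ds\,dt,\qquad p_j(s,t)=\P_0\big(A_0^k(F^{-1}(t))\cap A_j^\ell(F^{-1}(s))\big).
$$
The covariance vanishes unless the intervals $[0,k]$ and $[j,j+\ell]$ meet, which happens for the $k+\ell+1$ values $-\ell\le j\le k$. There are three possibilities.

\begin{enumerate}
\item The intervals touch, so $j=-\ell$ or $j=k$. Then $p_j=s^{\ell-1}t^{k-1}(1-s)(1-t)(1-s\vee t)$. Writing $1-s\vee t=\int_{s\vee t}^1dx$, we get
$$
\E_0[\eta_0^k\eta_j^\ell]=\int_0^1\frac{x^{k+\ell-2}}{(k-1)(\ell-1)}\,dx=\frac1{(k-1)(\ell-1)(k+\ell-1)}.
$$

\item The intervals cross, so $-\ell<j<0$ or $d<j<k$. Each has an endpoint interior to the other, which forces both $s<t$ and $t<s$. Thus $p_j=0$.

\item The intervals are nested, so $0\le j\le d$. Let $J=\sum_{j=0}^d\E_0[\eta_0^k\eta_j^\ell]$.
\end{enumerate}
After subtracting the products of the means, we find that the sum of the covariances is $c_{k,\ell}+J$.

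To evaluate $J$, expand $1/(1-s)$ as a power series to obtain, for integers $a\ge1$ and $m>-a$,
$$
I(a,m):=\int_0^1\frac{s^{a-1}}{1-s}\int_s^1t^{m-1}\,dt\,ds=\sum_{q=a}^\infty\frac1{q(q+m)}.
$$
In particular, $I(k-1,0)=\zeta_k$, $I(a,-1)=1/(a-1)$, and $I(a,m)=\frac1m\sum_{q=a}^{a+m-1}1/q$ for $m\ge1$.

If $d=0$, then $p_0=(s\wedge t)^{k-1}(1-s\vee t)^2$, so
$$
J=2I(k-1,0)-2I(k-1,1)=2\zeta_k-\frac2{k-1}.
$$

If $d\ge1$, then $[j,j+\ell]$ has one endpoint interior to $[0,k]$ when $j\in\{0,d\}$, and two such endpoints when $0<j<d$. At any such endpoint $i$, we need $s<F(U_i)\le t$. So $p_j=0$ unless $s<t$, in which case
$$
\sum_{j=0}^dp_j=s^{\ell-1}(1-t)^2\big[2(t-s)t^{d-1}+(d-1)(t-s)^2t^{d-2}\big]=s^{\ell-1}(1-t)^2\,\frac\partial{\partial t}\big[(t-s)^2t^{d-1}\big].
$$
Integrating by parts in $t$, where $(1-t)/t$ has derivative $-1/t^2$, gives
$$
J=\int_0^1\frac{s^{\ell-2}}{1-s}\int_s^1(t-s)^2t^{d-3}\,dt\,ds=I(\ell-1,d)-2I(\ell,d-1)+I(\ell+1,d-2).
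$$
For $d=1$, this is $\frac1{k-2}+\frac1{k-1}-2\zeta_k$. For $d=2$, it is $\frac1{2(k-3)}-\frac3{2(k-2)}+\zeta_k$. For $d\ge3$, it is
$$
\frac1{d(\ell-1)}-\frac1{(d-2)\ell}+\Big(\frac1d-\frac2{d-1}+\frac1{d-2}\Big)\sum_{q=\ell}^{k-2}\frac1q.
$$
Adding $c_{k,\ell}$ and combining fractions yields \eqref{eq:V}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lln} and \ref{thm:clt}}

\begin{proof}
Given $x_2,\dots,x_K\in\mathbb R$, let $X_i=\sum_{k=2}^Kx_k(\eta_i^k-\E_0\eta_i^k)$. The third absolute moment of $X_i$ is finite and does not depend on $n$. Lemmas \ref{lem:clt} and \ref{lem:cov} and the Cram\'er--Wold theorem therefore give
\begin{equation}\label{eq:etaCLT}
\frac1{\sqrt n}\left\{\sum_{i\in\Z_n}\eta_i^k-\frac n{k(k-1)}\right\}_{k=2}^K\Rightarrow N(0,V).
\end{equation}
Under the hypothesis of Theorem \ref{thm:lln}, $\varepsilon_n\log(1/\varepsilon_n)\to0$. Under that of Theorem \ref{thm:clt}, $\varepsilon_n=o(1/(\sqrt n\log n))$, and hence $\sqrt n\,\varepsilon_n\log(1/\varepsilon_n)\to0$ because $x\log(1/x)$ is increasing near $0$. By Lemma \ref{lem:approx}, the difference $\sum_i\eta_i^k-R_n^k$ tends to $0$ in probability after division by $n$ in the first case, and after division by $\sqrt n$ in the second. Both theorems now follow from \eqref{eq:etaCLT}, \eqref{eq:R}, and \eqref{eq:tv}.
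\end{proof}

\end{document}
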